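\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\Sph{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cQ{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Lower Bounds for Spherical and Halfspace Range Counting without Convex Generators}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for Range Counting without Convex Generators}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Range searching, semigroup arithmetic model, lower bounds}

\begin{document}

\maketitle

\begin{abstract}
We study range counting in $\RR^d$, for fixed $d$, in the semigroup arithmetic model: a data structure stores the total weights of $m$ subsets of an $n$-point set, called generators, and answers a query by adding up disjoint generators. The nearly optimal lower bounds known for $\eps$-approximate ball queries (Arya, Malamatos and Mount, 2006) and for halfspace queries (Arya, Mount and Xia, 2012) assume that every generator is cut out by a convex set. Without this assumption, the known bounds for linear space are only about $(1/\eps)^{d/2-1}$ and $n^{1-2/(d+1)}$. We show that the assumption is not needed for the bound on approximate ball queries. With arbitrary generators and linear space, the query time is $\tilde\Omega((1/\eps)^{d-2})$, against the upper bound $O(\log n+(1/\eps)^{d-1})$, and our space-time tradeoff is stronger than the conditional one throughout its range. For halfspaces we prove the bound $\tilde\Omega(n/m^{1/(d-1)})$. It does not reach the conditional bound $\tilde\Omega(n/m^{1/d})$, but for linear space it improves on the unconditional one in every dimension $d\geq 4$, and it determines the query exponent up to an additive $1/(d(d-1))$.
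\end{abstract}

\section{Introduction}

Range searching is one of the central data structure problems of computational geometry. In its \emph{counting} version, a set $P\subset\RR^d$ of $n$ weighted points must be stored so that the total weight of the points in a query range can be computed quickly. The classical solutions precompute the weights of certain subsets of $P$, the \emph{generators}, and write the answer as a sum of few of them. The semigroup arithmetic model~\cite{F81,Y85,C89} measures exactly this: space is the number $m$ of generators, and query time is the number of generators in a sum. If the weights come from an \emph{idempotent} semigroup, such as $(\RR,\max)$, then the generators in a sum may overlap. If they come from an \emph{integral} semigroup, such as $(\NN,+)$, then they must be disjoint. We use the word counting for the latter case.

In this paper, we prove lower bounds for two counting problems in a fixed dimension $d\geq 2$. In \emph{halfspace range counting}, a query is a closed halfspace $h$, and the answer is the weight of $P\cap h$. In \emph{approximate spherical range counting}~\cite{AM00}, a parameter $\eps>0$ is given in advance, a query is a Euclidean ball $B(z,r)$, and the answer is the weight of any set $S$ with
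\[
P\cap B(z,r)\subseteq S\subseteq P\cap B(z,(1+\eps)r).
\]

\subparagraph*{Related work}
With linear space, halfspace queries can be answered in $O(n^{1-1/d})$ time~\cite{CW89,M93}, and approximate ball queries in $O(\log n+(1/\eps)^{d-1})$ time~\cite{AM00}. Chazelle~\cite{C89} showed that the first bound is nearly optimal for simplices. His argument uses thin slabs, so it does not apply to halfspaces or balls. Br\"onnimann, Chazelle and Pach~\cite{BCP93} proved a lower bound for halfspaces, which Arya, Mount and Xia~\cite{AMX12} improved to $\tilde\Omega(n^{1-1/(d+1)}/m^{1/(d+1)})$. For approximate ball queries and linear space, Arya, Malamatos and Mount~\cite{AMM06} proved a bound of order $(1/\eps)^{d/2-1}$.

These lower bounds allow the generators to overlap, and no argument that allows this can do much better. For idempotent semigroups, the halfspace bound is attained on uniformly distributed points~\cite{FM10}, and approximate ball queries can be answered in $O(\log n+(1/\eps)^{(d-1)/2})$ time with $O(n/\eps)$ space~\cite{AMM09}.

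Stronger lower bounds for counting are known under the \emph{convex generator assumption}, which requires $G=P\cap\conv(G)$ for every generator $G$. Under this assumption, Arya, Malamatos and Mount~\cite{AMM06} proved a bound of order
\begin{equation}\label{eq:amm}
(1/\eps)^{d-5}\,(n/m)^{1-4/d}\;=\;\eps\left(\frac{n}{m\,\eps^{d}}\right)^{1-4/d}
\end{equation}
for approximate ball queries. They also proved $\tilde\Omega(n/m^{(d+1)/(d^2+1)})$ for halfspaces, which was raised to the nearly optimal $\tilde\Omega(n/m^{1/d})$ in~\cite{AMX12}.

When overlaps are allowed, the assumption costs nothing, since $G$ can be replaced by $P\cap\conv(G)$. For counting it is a real restriction, because this replacement destroys disjointness. For example, the structure of Chazelle and Welzl~\cite{CW89} stores subpaths of a spanning path with low stabbing number, and these need not be convex. It has remained open whether the assumption can be dropped. In particular, it was not known whether non-convex generators could make approximate counting as fast as the idempotent problem, thereby halving the exponent of $1/\eps$.

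\subparagraph*{Our Results}
Our main result settles this question for approximate spherical range counting: the exponent is $d-O(1)$ for arbitrary generators.

\begin{theorem}[Simplified version of \Cref{thm:balls}]
For every $n\geq(1/\eps)^{d-1}$, there is a set of $n$ points in $\RR^d$ on which approximate spherical range counting with $O(n)$ arbitrary generators requires $\tilde\Omega((1/\eps)^{d-2})$ query time.
\end{theorem}

The full statement gives a tradeoff for all $m\geq n$. It contains the right-hand side of~\eqref{eq:amm} with the exponent $1-4/d$ increased to $1-2/(d+1)$. Hence it is polynomially stronger than~\eqref{eq:amm} whenever the latter is nontrivial, even though it makes no assumption on the generators. The same proof applies to halfspaces.

\begin{theorem}[Simplified version of \Cref{thm:halfspaces}]
For $n$ random points in the unit cube of $\RR^d$, with high probability, halfspace range counting with $m$ arbitrary generators requires $\tilde\Omega(n/m^{1/(d-1)})$ query time.
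\end{theorem}

This improves the unconditional bound of~\cite{AMX12} whenever $m$ is polynomially smaller than $n^{(d-1)/2}$, and in particular for linear space and $d\geq4$. \Cref{table} compares the bounds. Together with the upper bounds of~\cite{FM10,AMM09}, our results show that counting is polynomially harder than idempotent range searching, both for halfspaces on uniformly distributed points ($d\geq 4$, linear space) and for approximate ball queries in the worst case ($d\geq 6$, space $O(n/\eps)$). To the best of our knowledge, these separations were previously known only for convex generators.

Neither of our bounds matches the known upper bound. For balls, a factor of about $1/\eps$ remains. For halfspaces, we do not obtain $\tilde\Omega(n/m^{1/d})$ for arbitrary generators, and we obtain nothing new for $d\leq 3$.

As in~\cite{C89,BCP93}, we pick a random query and ask how the points in a thin layer along its boundary are covered. As in~\cite{AMM06,AMX12}, disjointness lets us discard the generators that are too large compared with their share of the layer. Those works then analyze the shape of a convex generator. We instead prove an incidence bound (\Cref{thm:incidence}) that holds for every subset $G$ of a random point set and depends only on $|G|$. We attach to each layer a signed correction that lives \emph{outside} the range, where a usable generator has no points, and that makes different layers almost orthogonal. This is a statement about volumes. We transfer it to the point set by describing $G$ through a small random sample of the ranges that contain it.

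\subparagraph*{Organization}
\Cref{sec:prel} fixes the notation, the query distributions and the model. \Cref{sec:energy} establishes almost orthogonality of the signed layers. \Cref{sec:incidence} derives the incidence bound, and \Cref{sec:main} uses it to prove both lower bounds.

\begin{table}[h]
\caption{Query time for range counting with linear space in the semigroup arithmetic model. Logarithmic factors and additive logarithmic terms are omitted.}\label{table}
\centering
\begin{tabular}{llll}
\hline
\textbf{Bound} & \textbf{Generators} & \textbf{Approximate balls} & \textbf{Halfspaces}\\\hline
Upper & -- & $(1/\eps)^{d-1}$~\cite{AM00} & $n^{1-1/d}$~\cite{M93}\\
Lower & convex & $(1/\eps)^{d-5}$~\cite{AMM06} & $n^{1-1/d}$~\cite{AMX12}\\
Lower & arbitrary & $(1/\eps)^{d/2-1}$~\cite{AMM06} & $n^{1-2/(d+1)}$~\cite{AMX12}\\
Lower & arbitrary & $(1/\eps)^{d-2}$ (\Cref{thm:balls}) & $n^{1-1/(d-1)}$ (\Cref{thm:halfspaces})\\
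\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prel}

All constants, including those hidden by $O$ and $\Omega$, depend only on $d$. The notation $\tilde\Omega$ also hides polylogarithmic factors, and $\log$ is the natural logarithm. We write $[k]=\{1,\ldots,k\}$, $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_2$ for the norm of $L^2(\RR^d)$. Let $U=[0,1]^d$ and let $o$ be its center.

\subsection{Range spaces}\label{sec:ranges}

Fix a width $\delta\in(0,1/24]$. We use the following probability spaces $(\cQ,\mu)$ of queries. Each $q\in\cQ$ comes with a \emph{depth function} $t_q:\RR^d\to\RR$.
\begin{itemize}
\item \emph{Halfspaces.} The query $q=(u,b)$ is uniform in $\Sph^{d-1}\times[-1/4,1/4]$, and $t_q(x)=\langle u,x-o\rangle-b$.
\item \emph{Balls with $J$ radii}, for an integer $J\geq1$. The query is $q=(z,r)$, where $z$ is uniform in $B(o,1/3)$ and, independently, $r$ is uniform among the values $r_j=(1+j/J)/12$, $j\in[J]$. Here $t_q(x)=r-\|x-z\|$.
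\end{itemize}
The \emph{range} and the \emph{layer} of $q$ are
\[
R_q=\{x\in\RR^d\mid t_q(x)\geq0\}\qquad\text{and}\qquad S_q=\{x\in\RR^d\mid 0\leq t_q(x)\leq\delta\}.
\]
For balls we have $r\leq 1/6$, and so $R_q\subseteq U$. The routine proof of the next lemma is in \Cref{app:ranges}.

\begin{lemma}\label{lem:ranges}
For each of the above spaces, with constants independent of $\delta$ and $J$:
\begin{enumerate}
\item for every $x\in B(o,1/6)$, we have $\mu\{q\mid \delta/2\leq t_q(x)\leq\delta\}=\Omega(\delta)$;
\item for every $q$ and every interval $I$ of length $\eta$, we have $\vol\{x\in U\mid t_q(x)\in I\}=O(\eta)$;
\item for every $\eta\in(0,1)$, there is a set of $O(\eta^{-(d+1)})$ continuous functions such that every $t_q$ is within $\eta$ of one of them, uniformly on $U$.
\end{enumerate}
\end{lemma}

\subsection{Fourier transforms}

We write $\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$. Let $\sigma$ be the surface measure on $\Sph^{d-1}$.

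\begin{theorem}[{\cite[Chapter VIII, \S3]{S93}}]\label{thm:decay}
For every smooth function $g$ on $\Sph^{d-1}$ there is a constant $C_g$ such that, for all $\xi\in\RR^d$,
\[
\left|\int g(u)e^{-i\langle u,\xi\rangle}d\sigma(u)\right|\leq C_g(1+\|\xi\|)^{-(d-1)/2}.
\]
\end{theorem}

Let $s(\lambda)=\int e^{-i\lambda u_1}d\sigma(u)$. Taking $g(u)=u_1^j$, we obtain
\begin{equation}\label{eq:decay}
|s^{(j)}(\lambda)|=O\big((1+\lambda)^{-(d-1)/2}\big)\qquad\text{for }\lambda\geq0\text{ and }0\leq j\leq d.
\end{equation}
We also need a one-dimensional profile with vanishing moments, which is constructed in \Cref{app:profile}.

\begin{lemma}\label{lem:profile}
There is a bounded, piecewise polynomial function $\psi:\RR\to\RR$ that vanishes outside $[-1,1]$, equals $1$ on $[0,1]$, and satisfies $\int\psi(t)t^jdt=0$ for $0\leq j\leq d-1$.
\end{lemma}

We fix such a $\psi$ and let $\Lambda=\sup|\psi|\geq1$.

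\subsection{Model}

We use the semigroup arithmetic model for integral semigroups as in~\cite{AMM06,AMX12}, without the convex generator assumption. A \emph{scheme} on $P$ is a family $\cG$ of arbitrary nonempty subsets of $P$, called generators, and its \emph{size} is $|\cG|$. It has \emph{query time} $T$ if, for every query, some admissible answer set is the union of at most $T$ pairwise disjoint generators. Finding these generators is free. Over $(\NN,+)$, nothing is gained by letting generators be linear forms with nonnegative integer coefficients: if such forms add up to $\sum_{p\in S}w_p$ identically in the weights, then their coefficients are $0$ or $1$ and their supports partition $S$.

The following relaxation lets us treat exact and approximate queries together. We call $\cG$ a \emph{$\delta$-scheme for $\cQ$} with query time $T$ if, for every $q\in\cQ$, there is a family $\cA_q\subseteq\cG$ of at most $T$ pairwise disjoint generators with
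\begin{equation}\label{eq:scheme}
\{p\in P\mid t_q(p)\geq\delta/2\}\subseteq\bigcup_{G\in\cA_q}G\subseteq R_q.
\end{equation}
We let $\cA_q$ be the first such family in a fixed order, so that it depends measurably on $q$.

\section{Almost Orthogonal Layers}\label{sec:energy}

In this section, we replace the indicator function of a layer by the \emph{signed layer} $\psi_q(x)=\psi(t_q(x)/\delta)$. By \Cref{lem:profile},
\begin{equation}\label{eq:inside}
\psi_q(x)=\mathbf 1_{S_q}(x)\ \text{ if }x\in R_q,\qquad\text{and}\qquad \psi_q(x)\geq-\Lambda\ \text{ if }x\notin R_q.
\end{equation}
Thus a generator contained in $R_q$ cannot tell the two functions apart. For a measurable set of queries $H\subseteq\cQ$, we define a function $F_H$ and its \emph{energy} by
\[
F_H(x)=\int_H\psi_q(x)\,d\mu(q),\qquad \cE(H)=\int_U F_H(x)^2\,dx.
\]
We show that the energy is small. The arguments are the classical $L^2$ estimates for averages over hyperplanes and spheres. Estimates of this kind underlie lower bounds in geometric discrepancy~\cite{BC87}, where vanishing moments across a hyperplane are also used by Chazelle, Matou\v{s}ek and Sharir~\cite{CMS95}.

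\begin{lemma}\label{lem:energyhalf}
For halfspaces, every measurable $H\subseteq\cQ$ satisfies $\cE(H)=O(\delta^{d+1}\mu(H))$.
\end{lemma}
\begin{proof}
Translate so that $o$ is the origin. Since $\psi$ has compact support and $d$ vanishing moments, $|\hat\psi(\lambda)|=O(\min\{1,|\lambda|^d\})$. In particular, $|\hat\psi(\lambda)|^2=O(|\lambda|^{d-1})$.

Let $f:\RR^d\to\RR$ be smooth with compact support, and let $f_u(y)$ be the integral of $f$ over the hyperplane $\langle u,x\rangle=y$. The one-dimensional Fourier transform of $f_u$ is $\lambda\mapsto\hat f(\lambda u)$, and $\langle f,\psi_{(u,b)}\rangle=\int f_u(y)\psi((y-b)/\delta)\,dy$. By Plancherel's theorem in the variable $b$,
\begin{align*}
\int_\RR\langle f,\psi_{(u,b)}\rangle^2db
&=\frac{\delta^2}{2\pi}\int_\RR|\hat f(\lambda u)|^2|\hat\psi(\delta\lambda)|^2d\lambda\\
&=O(\delta^{d+1})\int_\RR|\hat f(\lambda u)|^2|\lambda|^{d-1}d\lambda.
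\end{align*}
Integrating over $u$ and using polar coordinates gives $\int_\cQ\langle f,\psi_q\rangle^2d\mu(q)=O(\delta^{d+1})\|f\|_2^2$. By the Cauchy--Schwarz inequality,
\[
\langle f,F_H\rangle^2\leq\mu(H)\int_\cQ\langle f,\psi_q\rangle^2d\mu(q)=O(\delta^{d+1}\mu(H))\,\|f\|_2^2.
\]
The claim follows because such functions $f$ are dense in $L^2(\RR^d)$.
\end{proof}

For balls, we must also control the interaction between different radii.

\begin{lemma}\label{lem:energyball}
For balls with $J$ radii, every measurable $H\subseteq\cQ$ satisfies
\[
\cE(H)=O\left(\frac{\delta^{d+1}}{J}\,\mu(H)+\delta\,(\delta J)^{(d-1)/2}\mu(H)^2\right).
\]
If $J=1$, the second term can be omitted.
\end{lemma}
\begin{proof}
Let $\phi_j(x)=\psi((r_j-\|x\|)/\delta)$. This is a radial function supported on the shell $r_j-\delta\leq\|x\|\leq r_j+\delta$, so $\|\phi_j\|_2^2=O(\delta)$.

\emph{Equal radii.} Let $\lambda=\|\xi\|$ and $w(t)=t^{d-1}s(t\lambda)$. In polar coordinates,
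\[
\hat\phi_j(\xi)=\int_{r_j-\delta}^{r_j+\delta}\psi\left(\frac{r_j-t}{\delta}\right)w(t)\,dt.
\]
The interval of integration lies in $[1/24,1]$. There, \eqref{eq:decay} gives $|w|=O((1+\lambda)^{-(d-1)/2})$ and $|w^{(d)}|=O((1+\lambda)^{d-(d-1)/2})$. We can bound the integral directly. Alternatively, we can first subtract from $w$ its Taylor polynomial of degree $d-1$ at $r_j$, which does not change the integral, by \Cref{lem:profile}. Taking the better of the two bounds,
\begin{equation}\label{eq:multiplier}
|\hat\phi_j(\xi)|=O\left(\delta\,(1+\lambda)^{-(d-1)/2}\min\{1,(\delta(1+\lambda))^d\}\right)=O\big(\delta^{(d+1)/2}\big),
\end{equation}
where we used $\min\{1,a^d\}\leq a^{(d-1)/2}$ for $a\geq0$.

\emph{Distinct radii.} We claim that, for $i\neq j$ and all $z\in\RR^d$,
\begin{equation}\label{eq:cross}
|(\phi_i*\phi_j)(z)|=O\big(\delta\,(\delta J)^{(d-1)/2}\big).
\end{equation}
Let $\kappa=|r_i-r_j|\geq1/(12J)$. If $\kappa\leq4\delta$, then $\delta J\geq1/48$, and the claim follows from the Cauchy--Schwarz inequality. Suppose that $\kappa>4\delta$. The supports of $\phi_i$ and $\phi_j(z-\cdot)$ can meet only if $\kappa\leq2\delta+\|z\|$, so we may assume $\|z\|>\kappa/2$. Write $\hat\phi_j(\lambda)$ for the value of $\hat\phi_j$ on the sphere of radius $\lambda$. By Fourier inversion in polar coordinates and~\eqref{eq:decay},
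\begin{align*}
|(\phi_i*\phi_j)(z)|&=\frac1{(2\pi)^{d}}\left|\int_0^\infty\hat\phi_i(\lambda)\hat\phi_j(\lambda)\,s(\lambda\|z\|)\,\lambda^{d-1}d\lambda\right|\\
&=O\big(\kappa^{-(d-1)/2}\big)\int_0^\infty|\hat\phi_i(\lambda)\hat\phi_j(\lambda)|\,\lambda^{(d-1)/2}d\lambda.
\end{align*}
By~\eqref{eq:multiplier}, the part $\lambda\leq1/\delta$ of the last integral is $O(\delta^{d+1}\delta^{-(d+1)/2})=O(\delta^{(d+1)/2})$. For $\lambda>1/\delta$ we have $\lambda^{(d-1)/2}\leq\delta^{(d-1)/2}\lambda^{d-1}$, so that part is $O(\delta^{(d-1)/2}\|\phi_i\|_2\|\phi_j\|_2)=O(\delta^{(d+1)/2})$. This proves~\eqref{eq:cross}.

\emph{Summation.} Let $H_j=\{z\mid(z,r_j)\in H\}$ and $V=\vol B(o,1/3)$. Then
\[
F_H=\frac1{JV}\sum_{j\in[J]}\mathbf 1_{H_j}*\phi_j,\qquad\mu(H)=\frac1{JV}\sum_{j\in[J]}\vol(H_j).
\]
By~\eqref{eq:multiplier} and Plancherel's theorem, $\|\mathbf 1_{H_j}*\phi_j\|_2^2=O(\delta^{d+1}\vol(H_j))$. For $i\neq j$, we bound
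\[
\langle\mathbf 1_{H_i}*\phi_i,\mathbf 1_{H_j}*\phi_j\rangle=\int_{H_i}\int_{H_j}(\phi_i*\phi_j)(z-z')\,dz'dz
\]
by~\eqref{eq:cross}. Expanding $\|F_H\|_2^2$, the diagonal terms give the first term of the lemma. The remaining terms, which exist only for $J>1$, give the second.
\end{proof}

\section{Incidences between Generators and Layers}\label{sec:incidence}

In this section, we bound how much one generator $G$ can contribute to the layers of a set $H$ of ranges that contain it. By~\eqref{eq:inside}, this contribution is $\sum_{p\in G}F_H(p)$. Small energy means that $F_H$ is large only on a set of small volume. However, $H$ depends on $P$, and $P$ will have far fewer than $\delta^{-d}$ points, so this set could still contain many points of $P$. We handle this by capturing the relevant points in a region defined by a few randomly chosen queries of $H$. There are few enough such regions for a union bound. The sampling step is in the spirit of Maurey's empirical method~\cite{P81} and of the technique of Clarkson and Shor~\cite{CS89}.

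For $q_1,\ldots,q_\ell\in\cQ$ and $k\in[\ell]$, let $Y(q_1,\ldots,q_\ell;k)$ be the set of points of $U$ that lie in $R_{q_i}$ for all $i$, and in $S_{q_i}$ for at least $k$ indices $i$. We call such a set an \emph{$\ell$-region}. The next lemma holds for any fixed $\delta$ and any one of the spaces of \Cref{sec:ranges}.

\begin{lemma}\label{lem:regular}
There are constants $c_0,C_0>0$ such that, for $N$ larger than a constant, a set $P$ of $N$ independent uniform points of $U$ has the following properties with probability at least $1-1/N$:
\begin{enumerate}
\item $|P\cap B(o,1/6)|\geq c_0N$;
\item $|P\cap Y|\leq2N\vol(Y)+C_0\,\ell\log N$ for every $\ell\geq1$ and every $\ell$-region $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c_0=\vol(B(o,1/6))/2$, the first property fails with probability $e^{-\Omega(N)}$, by a Chernoff bound.

Let $\eta=1/N$. By \Cref{lem:ranges}, there is a set of at most $N^{d+2}$ functions that approximates every $t_q$ within $\eta$ on $U$. Given $Y=Y(q_1,\ldots,q_\ell;k)$, let $t'_i$ be the approximation of $t_{q_i}$. Let $Y'$ be the set of $x\in U$ with $t'_i(x)\geq-\eta$ for all $i$, and $t'_i(x)\leq\delta+\eta$ for at least $k$ indices $i$. Then $Y\subseteq Y'$. Moreover, every $x\in Y'\setminus Y$ has $t_{q_i}(x)\in[-2\eta,0)\cup(\delta,\delta+2\eta]$ for some $i$. Hence $\vol(Y')\leq\vol(Y)+O(\ell/N)$, again by \Cref{lem:ranges}.

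For a fixed $Y'$, we have $\EE[e^{|P\cap Y'|}]\leq e^{(e-1)N\vol(Y')}$. By Markov's inequality,
\[
\Pr\big[\,|P\cap Y'|\geq2N\vol(Y')+(d+5)\ell\log N\,\big]\leq N^{-(d+5)\ell}.
\]
For each $\ell$ there are at most $\ell N^{(d+2)\ell}\leq N^{(d+3)\ell}$ sets $Y'$. So the probability that any of these events occurs is at most $\sum_{\ell\geq1}N^{-2\ell}\leq2/N^2$. If none occurs, then the second property holds.
\end{proof}

We call a set of $N$ points of $U$ \emph{regular} if it has both properties. Everything else in this section is a deterministic statement about regular sets. We first show that few points of a generator can lie in many layers.

\begin{lemma}\label{lem:level}
Let $P$ be a regular set of $N$ points, let $H\subseteq\cQ$ be measurable, and let $G\subseteq P$ satisfy $G\subseteq R_q$ for all $q\in H$. Let $D(x)=\mu\{q\in H\mid x\in S_q\}$. Then, for every $\tau>0$,
\[
|\{p\in G\mid D(p)\geq\tau\}|=O\left(\frac{N\,\cE(H)}{\tau^2}+\frac{\mu(H)}{\tau}\log^2N\right).
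\]
\end{lemma}
\begin{proof}
Let $X=\{p\in G\mid D(p)\geq\tau\}$. We may assume $\tau\leq\mu(H)$, since otherwise $X$ is empty. Set
\[
\ell=\left\lceil12\Lambda\,\frac{\mu(H)}{\tau}\log N\right\rceil,\qquad\nu=\frac{\ell\tau}{\mu(H)},
\]
so that $12\Lambda\log N\leq\nu\leq\ell$. Draw $q_1,\ldots,q_\ell$ independently from $\mu$ conditioned on $H$, and let $Y=Y(q_1,\ldots,q_\ell;\lceil\nu/2\rceil)$. For a fixed $x$, the number of indices $i$ with $x\in S_{q_i}$ is binomial with mean $\nu D(x)/\tau$.

Let $p\in X$. It lies in every $R_{q_i}$, and the above mean is at least $\nu$. By a Chernoff bound, $\Pr[p\in Y]\geq1-e^{-\nu/8}\geq1/2$. Therefore $\EE|P\cap Y|\geq|X|/2$.

Next, let $x\in U$ satisfy $F_H(x)<\tau/8$. We show that $\Pr[x\in Y]\leq1/N$. Let $W(x)=\mu\{q\in H\mid x\notin R_q\}$. By~\eqref{eq:inside}, we have $F_H(x)\geq D(x)-\Lambda W(x)$. So at least one of the following cases holds.
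\begin{itemize}
\item $D(x)\leq\tau/4$. Then the mean is at most $\nu/4$. By a Chernoff bound, $x$ lies in at least $\nu/2$ of the sampled layers with probability at most $e^{-\nu/12}\leq1/N$.
\item $W(x)\geq\tau/(8\Lambda)$. Then $x$ lies in all the sampled ranges with probability $(1-W(x)/\mu(H))^\ell\leq e^{-\nu/(8\Lambda)}\leq1/N$.
\end{itemize}
By Markov's inequality, the points of $U$ with $F_H(x)\geq\tau/8$ have volume at most $64\,\cE(H)/\tau^2$. Hence $\EE[\vol(Y)]\leq64\,\cE(H)/\tau^2+1/N$.

Since $P$ is regular, the second property of \Cref{lem:regular} holds for every outcome of $Y$. Taking expectations,
\[
\frac{|X|}{2}\leq\EE|P\cap Y|\leq\frac{128N\,\cE(H)}{\tau^2}+2+C_0\,\ell\log N,
\]
and the lemma follows from the choice of $\ell$.
\end{proof}

Integrating over $\tau$ gives the main result of this section.

\begin{theorem}\label{thm:incidence}
There is a constant $C_1$ with the following property. Let $P$ be a regular set of $N$ points, let $H\subseteq\cQ$ be measurable, and let $G\subseteq P$ satisfy $G\subseteq R_q$ for all $q\in H$. Then
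\[
\int_H|G\cap S_q|\,d\mu(q)\leq C_1\left(\sqrt{N\,|G|\,\cE(H)}+\mu(H)\log^3N\right).
\]
\end{theorem}
\begin{proof}
We may assume that $G\neq\emptyset$ and $\mu(H)>0$. With $D$ as in \Cref{lem:level}, the left-hand side equals
\[
\sum_{p\in G}D(p)=\int_0^{\mu(H)}|\{p\in G\mid D(p)\geq\tau\}|\,d\tau.
\]
Let $\tau_0=\max\{\sqrt{N\cE(H)/|G|},\ \mu(H)/N\}$. The values $\tau\leq\tau_0$ contribute at most $|G|\tau_0\leq\sqrt{N|G|\cE(H)}+\mu(H)$. For $\tau_0<\tau\leq\mu(H)$ we apply \Cref{lem:level}. Its first term integrates to $O(N\cE(H)/\tau_0)=O(\sqrt{N|G|\cE(H)})$. Its second term integrates to $O(\mu(H)\log^3N)$, because $\mu(H)/\tau_0\leq N$.
\end{proof}

\section{Spherical and Halfspace Range Counting}\label{sec:main}

In this section, we prove our two lower bounds. Both follow from the next lemma. It says that a small scheme cannot cover a layer much faster than by listing its points.

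\begin{lemma}\label{lem:dichotomy}
There are constants $c_1>0$ and $N_0$ such that the following holds. Let $\cQ$ be the space of halfspaces, in which case we set $J=1$, or the space of balls with $J$ radii. Let $P$ be a regular set of $N\geq N_0$ points, and suppose that $J=1$ or $N(\delta J)^{(d-1)/2}\leq1$. Then every $\delta$-scheme for $\cQ$ on $P$ of size less than $c_1J/\delta^{d-1}$ has query time $\Omega(N\delta/\log^3N)$.
\end{lemma}
\begin{proof}
By \Cref{lem:energyhalf,lem:energyball} and the assumption on $J$, every measurable $H\subseteq\cQ$ satisfies
\begin{equation}\label{eq:energy}
\cE(H)=O\left(\frac{\delta^{d+1}}{J}\,\mu(H)+\frac{\delta}{N}\,\mu(H)^2\right).
\end{equation}
Let $\cG$ be a $\delta$-scheme with query time $T$. By~\eqref{eq:scheme}, the generators of $\cA_q$ cover every $p\in P$ with $\delta/2\leq t_q(p)\leq\delta$. So the first items of \Cref{lem:ranges,lem:regular} give a constant $\gamma>0$ such that
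\begin{equation}\label{eq:total}
\int_\cQ\sum_{G\in\cA_q}|G\cap S_q|\,d\mu(q)\geq\gamma N\delta.
\end{equation}
Let $K=2C_1\log^3N$, and suppose that $T\leq\gamma N\delta/(4K)$. It suffices to show that $|\cG|=\Omega(J/\delta^{d-1})$.

We say that $G\in\cA_q$ is \emph{useful} for $q$ if
\[
|G\cap S_q|\geq K\qquad\text{and}\qquad|G\cap S_q|\geq\frac{\gamma\delta}{4}\,|G|.
\]
Consider the sum in~\eqref{eq:total} for a fixed $q$. The generators that violate the first condition contribute at most $TK\leq\gamma N\delta/4$. The generators of $\cA_q$ are disjoint, so their sizes add up to at most $N$, and those that violate the second condition also contribute at most $\gamma N\delta/4$. For $G\in\cG$, let $H_G$ be the set of queries for which $G$ is useful, and let $I_G=\int_{H_G}|G\cap S_q|\,d\mu(q)$. We have shown that
\begin{equation}\label{eq:useful}
\sum_{G\in\cG}I_G\geq\frac{\gamma N\delta}{2}.
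\end{equation}

Now fix $G$. Integrating the two conditions over $H_G$ gives
\begin{equation}\label{eq:conditions}
\mu(H_G)\leq\frac{I_G}{K}\qquad\text{and}\qquad\delta\,|G|\,\mu(H_G)\leq\frac{4I_G}{\gamma}.
\end{equation}
By~\eqref{eq:scheme}, we have $G\subseteq R_q$ for all $q\in H_G$, so \Cref{thm:incidence} applies. Its term $C_1\mu(H_G)\log^3N$ is at most $I_G/2$, by~\eqref{eq:conditions}. Hence $I_G^2\leq4C_1^2N|G|\,\cE(H_G)$. Using~\eqref{eq:energy} and then~\eqref{eq:conditions},
\[
I_G^2=O\left(\frac{N\delta^{d+1}}{J}\,|G|\,\mu(H_G)+\delta\,|G|\,\mu(H_G)^2\right)
=O\left(\frac{N\delta^{d}}{J}\,I_G+\frac{I_G^2}{K}\right).
\]
If $N_0$ is large enough, then the last term, including its hidden constant, is at most $I_G^2/2$. Therefore $I_G=O(N\delta^d/J)$. Together with~\eqref{eq:useful}, this gives $|\cG|=\Omega(J/\delta^{d-1})$.
\end{proof}

From now on, $N_0$ is also large enough for \Cref{lem:regular}. For halfspaces, it only remains to choose $\delta$.

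\begin{theorem}\label{thm:halfspaces}
Let $m\geq n\geq N_0$, and let $P$ be a set of $n$ independent uniform points of $[0,1]^d$. With probability at least $1-1/n$, every scheme of size at most $m$ for halfspace range counting on $P$ has query time
\[
\Omega\left(\frac{n}{m^{1/(d-1)}\log^3n}\right).
\]
\end{theorem}
\begin{proof}
Let $\delta=c\,m^{-1/(d-1)}$, where the constant $c\in(0,1/24]$ satisfies $c^{d-1}<c_1$. Then $m<c_1/\delta^{d-1}$. By \Cref{lem:regular}, the set $P$ is regular with probability at least $1-1/n$. A scheme that answers all halfspace queries exactly satisfies~\eqref{eq:scheme}. The bound now follows from \Cref{lem:dichotomy} with $N=n$.
\end{proof}

For approximate ball queries, the width $\delta$ is dictated by $\eps$, and we choose $N$ instead. As in~\cite{AMM06}, we pass from $N$ points to $n$ points by taking copies of a hard instance.

\begin{theorem}\label{thm:balls}
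Let $\eps\in(0,1/8]$ and $m\geq n\geq(1/\eps)^{d-1}$. There is a set of $n$ points in $\RR^d$ on which every scheme of size at most $m$ for approximate spherical range counting has query time
\[
\Omega\left(\frac{1}{\log^3(1/\eps)}\cdot\max\left\{\frac{n}{m}\left(\frac1\eps\right)^{d-2},\ \ \eps\left(\frac{n}{m\,\eps^d}\right)^{1-\frac{2}{d+1}}\right\}\right).
\]
\end{theorem}
\begin{proof}
Let $\rho=m/n\geq1$ and $\delta=\eps/3\leq1/24$. Define
\[
Z_1=\frac{1}{\rho\,\eps^{d-1}},\qquad Z_2=\left(\frac1{\rho\,\eps^d}\right)^{\frac{d-1}{d+1}},\qquad Z=\max\{Z_1,Z_2\}.
\]
We must prove the bound $\Omega(\eps Z/\log^3(1/\eps))$. Let $N=\lfloor cZ\rfloor$, where $c\in(0,1)$ is a constant with $4c<c_1$. Notice that $N\leq Z\leq(1/\eps)^{d-1}\leq n$. If $N<N_0$, then $Z=O(1)$ and the bound is trivial, so we assume $N\geq N_0$. Let
\[
J=\max\left\{1,\left\lfloor\delta^{-1}N^{-2/(d-1)}\right\rfloor\right\}.
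\]
Then $J=1$ or $N(\delta J)^{(d-1)/2}\leq1$, and in both cases $2J\geq\delta^{-1}N^{-2/(d-1)}$. We claim that
\begin{equation}\label{eq:budget}
2\rho N<c_1J/\delta^{d-1}.
\end{equation}
If $Z=Z_1$, then $2\rho N\leq2c/\eps^{d-1}\leq2cJ/\delta^{d-1}$. If $Z=Z_2$, then $\rho N^{(d+1)/(d-1)}\leq c/\eps^d$, and so
\[
2\rho N\leq2c\,\delta^{-d}N^{-2/(d-1)}\leq4cJ/\delta^{d-1}.
\]
This proves~\eqref{eq:budget}.

By \Cref{lem:regular}, there is a set $P_0\subset U$ of $N$ points that is regular for balls with $J$ radii. Our input consists of $\lfloor n/N\rfloor$ translates of $P_0$, placed in pairwise disjoint translates of $U$. The remaining points are placed outside these cubes. Consider any scheme of size at most $m$ on this input. A generator is contained in at most one cube, so some cube contains at most $m/\lfloor n/N\rfloor\leq2\rho N$ generators. After a translation, we may assume that this cube is $U$. Let $\cG_0$ be the family of generators contained in it.

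For $q=(z,r)\in\cQ$, consider the approximate query $B(z,r/(1+\eps))$. The generators that answer it are contained in $B(z,r)=R_q\subseteq U$, and therefore they belong to $\cG_0$. Moreover, $r-r/(1+\eps)\leq\eps/6=\delta/2$, so they cover every $p\in P_0$ with $t_q(p)\geq\delta/2$. Thus $\cG_0$ is a $\delta$-scheme for $\cQ$ on $P_0$, with the same query time. By~\eqref{eq:budget} and \Cref{lem:dichotomy}, this query time is $\Omega(N\delta/\log^3N)=\Omega(\eps Z/\log^3(1/\eps))$.
\end{proof}

Running the same proof with $Z=Z_1$ and $J=1$ shows that the first of the two bounds already holds when all query balls have the same radius.

\begin{thebibliography}{99}

\bibitem{AMM06} S.~Arya, T.~Malamatos, and D.~M. Mount. On the importance of idempotence. In \emph{Proc. 38th ACM Symposium on Theory of Computing}, pages 564--573, 2006.

\bibitem{AMM09} S.~Arya, T.~Malamatos, and D.~M. Mount. The effect of corners on the complexity of approximate range searching. \emph{Discrete Comput. Geom.}, 41:398--443, 2009.

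\bibitem{AM00} S.~Arya and D.~M. Mount. Approximate range searching. \emph{Comput. Geom.}, 17:135--152, 2000.

\bibitem{AMX12} S.~Arya, D.~M. Mount, and J.~Xia. Tight lower bounds for halfspace range searching. \emph{Discrete Comput. Geom.}, 47:711--730, 2012.

\bibitem{BC87} J.~Beck and W.~W.~L. Chen. \emph{Irregularities of Distribution}. Cambridge University Press, 1987.

\bibitem{BCP93} H.~Br\"onnimann, B.~Chazelle, and J.~Pach. How hard is half-space range searching? \emph{Discrete Comput. Geom.}, 10:143--155, 1993.

\bibitem{C89} B.~Chazelle. Lower bounds on the complexity of polytope range searching. \emph{J. Amer. Math. Soc.}, 2:637--666, 1989.

\bibitem{CMS95} B.~Chazelle, J.~Matou\v{s}ek, and M.~Sharir. An elementary approach to lower bounds in geometric discrepancy. \emph{Discrete Comput. Geom.}, 13:363--381, 1995.

\bibitem{CW89} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.}, 4:467--489, 1989.

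\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{FM10} G.~D. da~Fonseca and D.~M. Mount. Approximate range searching: The absolute model. \emph{Comput. Geom.}, 43:434--444, 2010.

\bibitem{F81} M.~L. Fredman. Lower bounds on the complexity of some optimal data structures. \emph{SIAM J. Comput.}, 10:1--10, 1981.

\bibitem{M93} J.~Matou\v{s}ek. Range searching with efficient hierarchical cuttings. \emph{Discrete Comput. Geom.}, 10:157--182, 1993.

\bibitem{P81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. In \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, expos\'e V. \'Ecole Polytechnique, 1981.

\bibitem{S93} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

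\bibitem{Y85} A.~C. Yao. On the complexity of maintaining partial sums. \emph{SIAM J. Comput.}, 14:277--288, 1985.

\end{thebibliography}

\appendix
\section{Supplementary Material for \Cref{sec:prel}}

\subsection{Proof of \Cref{lem:ranges}}\label{app:ranges}
\begin{proof}
Let $x\in B(o,1/6)$. For halfspaces and a fixed $u$, the condition $\delta/2\leq t_q(x)\leq\delta$ holds for $b$ in an interval of length $\delta/2$. This interval lies in $[-1/6-\delta,1/6]\subseteq[-1/4,1/4]$. For balls and a fixed $r$, the condition holds for $z$ in the shell $r-\delta\leq\|z-x\|\leq r-\delta/2$. This shell lies in $B(o,1/3)$ because $r\leq1/6$, and it has volume $\Omega(\delta)$ because $r-\delta\geq1/24$. This proves the first item.

For the second item, each level set of $t_q$ is a hyperplane or a sphere centered in $U$, and it meets $U$ in a set of $(d-1)$-dimensional measure $O(1)$. Since the gradient of $t_q$ has unit length almost everywhere, integrating over the levels in $I$ gives the claim.

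For the third item, the parameters $(u,b)$ and $(z,r)$ range over bounded subsets of $\RR^{d+1}$. For $x\in U$, the value $t_q(x)$ is an $O(1)$-Lipschitz function of the parameters. It therefore suffices to round the parameters to a grid whose side length is a small constant multiple of $\eta$.
\end{proof}

\subsection{Proof of \Cref{lem:profile}}\label{app:profile}
\begin{proof}
The monomials $1,t,\ldots,t^{d-1}$ are linearly independent in $L^2([-1,0])$, so their Gram matrix is invertible. Hence there is a polynomial $g$ of degree at most $d-1$ with $\int_{-1}^0g(t)t^jdt=-1/(j+1)$ for $0\leq j\leq d-1$. Let $\psi$ equal $g$ on $[-1,0)$, $1$ on $[0,1]$, and $0$ elsewhere. Since $\int_0^1t^jdt=1/(j+1)$, the required moments vanish.
\end{proof}

\end{document}
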